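\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{prob}[lem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cU}{\mathcal U}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\title{On polynomial relations between cohomological invariants of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
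\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq3$, we show that the cohomological invariants and Chern numbers of a connected compact complex manifold can be prescribed simultaneously modulo any integer, subject to the known relations and to at most seven linear conditions in low degrees. In particular, all but at most seven of the roughly $n^3/3$ admissible zigzag multiplicities are algebraically independent. As a consequence, we determine all universal linear relations and congruences between cohomological invariants and Chern numbers, without exceptions.
\end{abstract}

\section*{Introduction}

In \cite{St22}, Stelzig determines the universal linear relations and congruences between Hodge, Betti and Chern numbers of compact complex manifolds, building on work of Kotschick and Schreieder \cite{KS}. A non-K\"ahler manifold has many more cohomological invariants, such as the dimensions of Bott--Chern and Aeppli cohomology and of the pages of the Fr\"olicher spectral sequence. For all of these, together with the Chern numbers, there are three questions of increasing difficulty:
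\begin{enumerate}
\item Which linear relations and congruences hold in dimension $n$?
\item Which polynomial relations hold on all connected $n$-folds?
\item Which values occur on connected $n$-folds modulo a given integer?
\end{enumerate}
The first is answered in \cite{St22} for $n\leq3$, up to one possible relation on threefolds. The expected answer in general is recorded as a conjecture in \cite{Ch}. For Hodge numbers of projective manifolds, the second and third are answered by Paulsen and Schreieder \cite{PS}; see \cite{vDP} for positive characteristic. Outside the K\"ahler setting there is a quadratic relation on surfaces, and the existence of non-linear relations in higher dimensions is raised in \cite{St25}.\medskip

The double complex $A_X$ of forms is a direct sum of squares and finitely many zigzags \cite{KQ,St21a}. Every cohomological invariant is an integral linear combination of the multiplicities of the zigzags. Zigzags of length one are called dots. For $n\geq3$, let $\cU_n^{form}$ be the group of integral combinations of zigzags which are supported in $[0,n]^2$, are invariant under conjugation $(p,q)\mapsto(q,p)$ and duality $(p,q)\mapsto(n-p,n-q)$, and meet the four corners only in dots \cite[\S8]{St22}. Put
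\[
\UC_n^{form}=\{(a,\beta)\in\cU_n^{form}\times\Omega^U_{2n}\mid \chi_p(a)=td_p(\beta)\text{ for all }p\},
\]
where $\chi_p=\sum_q(-1)^qh^{p,q}$ and the equations are those of Hirzebruch--Riemann--Roch. The zigzags and the complex bordism class of an $n$-fold $X$ define an element $[X]\in\UC_n^{form}$. Our main result concerns the third question.

\begin{thmintro}\label{A}
Let $n\geq3$ and $m\geq2$. Let $(a,\beta)\in\UC_n^{form}$ satisfy $b_0(a)=1$ and the following conditions, where zigzags are counted with multiplicity:
\begin{enumerate}
\item[(E1)] All zigzags of $a$ that meet total degree one are dots.
\item[(E2)] If $n\geq4$, twice as many zigzags of length $\geq2$ pass through $(1,1)$ as through $(2,0)$.
\end{enumerate}
Then there is a connected compact complex $n$-fold $X$ with $[X]\equiv(a,\beta)$ modulo $m$.
\end{thmintro}

Up to the symmetries, (E1) concerns six zigzags. Condition (E2) can be solved for the multiplicity of a seventh, the one with support $\{(1,2),(1,1),(2,1)\}$. Call these zigzags \textbf{exceptional}, the last one only if $n\geq4$. For comparison, the rank of $\cU_n^{form}$ grows like $n^3/3$ \cite{Ch}.

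\begin{thmintro}\label{B}
On connected compact complex $n$-folds, $n\geq3$, every universal polynomial relation or congruence between multiplicities of non-exceptional zigzags follows from the conditions defining $\cU_n^{form}$ and from $b_0=1$. The Zariski closure of the set of classes of such manifolds has codimension at most seven in $\{b_0=1\}\subseteq\UC_n^{form}\otimes\C$.
\end{thmintro}

We do not determine the non-linear relations that involve exceptional zigzags. For linear relations, one more example removes the exceptions. This gives the equality $\cU_*=\cU_*^{form}$ asked for in \cite[\S8]{St22}, and the conjecture on Chern numbers in \cite[\S11]{St22}.

\begin{thmintro}\label{C}
For every $n\geq3$, the classes of compact complex $n$-folds generate $\UC_n^{form}$. Hence all universal linear relations and congruences between cohomological invariants and Chern numbers follow from the known ones.
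\end{thmintro}

As in \cite{PS}, we first choose a bimeromorphic class and then correct the inner Hodge numbers by modifications. The second step, including Chern numbers, is Section~\ref{inner}. Our bimeromorphic classes are quotients of principal elliptic bundles over projective $(n-1)$-folds $Y$. Their zigzags are governed by cup product with one class in $H^2(Y)$ (Section~\ref{bundles}). Section~\ref{blocks} gives algebraic models for all the required zigzags. In Section~\ref{base} we place these models in different isotypic components of one variety with a finite group action, cut it down to dimension $n-1$, and choose a quotient. The cutting allows long zigzags in the smallest possible dimension. For instance, we obtain nonzero Fr\"olicher differentials on page $r\geq2$ in dimension $r+1$, whereas the examples of \cite{BR} have dimension $4r-2$.\medskip

\textbf{Notations and conventions:} We fix $n\geq3$ and $m$. Congruences are modulo $m$. Cohomology has complex coefficients unless stated otherwise. We put $E=\C/\Z[i]$ and $V=H^1(E,\Q)$, and use the same letter for a Hodge structure and its complexification. The twist $(-1)$ raises bidegrees by $(1,1)$. Superscripts $\pm$ and $\chi$ denote eigenspaces of an involution and isotypic components.

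\section{Preliminaries: Zigzags and group actions}

A zigzag of length $\geq2$ has its sources in some total degree $w+1$ and its sinks in degree $w+2$. We call $w$ its \textbf{level}. Give a source of bidegree $(p,q)$ the \textbf{position} $2p+1$, and a sink of bidegree $(p,q)$ the position $2p$. Then $\del$ raises the position by one and $\delbar$ lowers it by one. The zigzags of level $w$ become the intervals $[i,j]$ with $0\leq i<j\leq2w+4$, and conjugation is the reflection of $[0,2w+4]$.

By duality, only the levels $0\leq w\leq n-2$ matter. At level $n-2$ the positions $0$ and $2w+4$ are corners and are forbidden. Let $\cZ_w$ be the group of conjugation invariant combinations of the permitted intervals. As an element of $\cZ_w$, the symbol $[i,j]$ means the sum of the one or two intervals in its orbit. Condition (E1) says that the level zero part vanishes. Given (E1), condition (E2) compares the numbers of sources in positions $3$ and $5$ at level one. The seventh exceptional zigzag is $[2,4]\in\cZ_1$.

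Let $o_p(a)$ be the number of zigzags of $a$, dots included, through $(p,0)$. Put
\[
v_w(a)=(o_w(a),\text{ level $w$ part of }a)\in\Z\oplus\cZ_w\qquad(1\leq w\leq n-2).
\]
A dot is \textbf{inner} if it lies in $[1,n-1]^2$. An element $a$ with $b_0=1$ satisfying (E1) is determined up to inner dots by $v_1,\dots,v_{n-2},o_{n-1},o_n$.\medskip

Let a finite group $G$ act on a projective manifold $P$ with an invariant ample class $h$. Embed $P/G$ in projective space by a multiple of $h$. By a \textbf{general section} of dimension $d\geq1$ we mean the $d$-dimensional preimage $Y\subseteq P$ of a general linear subspace. It is invariant, and by Bertini and Lefschetz it is smooth and connected. The map $H^j(P)\to H^j(Y)$ is bijective for $j<d$ and injective for $j=d$. A given subvariety of codimension $c$ meets $Y$ in dimension $d-c$, and misses it if $c>d$. On a blow-up with exceptional divisor $D$ we always use a class $th-D$ with $t\gg0$.

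The following variant of Serre's construction \cite{Se} turns sums of pullback maps into pullback maps.

\begin{lem}\label{serre}
Let $B$ be an abelian variety and $k,s\geq1$. There is a connected projective manifold $R$ with an involution such that $H^1(R)^+=0$, $H^j(R)^-=0$ for $j<k$, and $H^k(R)^-=H^1(B)^{\otimes k}$. Given morphisms $g_1,\dots,g_s:Z\to B^k$, there is a morphism $Z\to R$ inducing $\sum g_i^*$ on $H^k(R)^-$.
\end{lem}
\begin{proof}
Arrange the factors of $B^{ks}$ in $s$ rows of length $k$. Let $W$ be generated by the permutations of the rows and by those sign changes of the factors for which the product of the signs is the same in every row. This product defines a character $\psi$ of $W$. By \cite{Se}, $W$ acts freely on a smooth complete intersection $Q$ of dimension $>k$. Put $R=(B^{ks}\times Q)/\ker\psi$.

The sign changes act by $\psi$ on a K\"unneth component of $H(B^{ks})$ exactly when its factors of odd degree fill an odd number of rows. This first happens in degree $k$, where each row contributes $H^1(B)^{\otimes k}$. The permutation invariants form the diagonal. There are no invariants in degree one. The required morphism is induced by $(g_1,\dots,g_s)$ and a point of $Q$.
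\end{proof}

\section{Inner dots and Chern numbers}\label{inner}

\begin{prop}\label{local}
Let $(a,\beta)\in\UC_n^{form}$, with $a$ a combination of inner dots. Every connected compact complex $n$-fold $X$ has a smooth modification $X'$ with $[X']\equiv[X]+(a,\beta)$.
\end{prop}
\begin{proof}
Let $W\to\CP^n$ be a morphism of smooth complete varieties which is an isomorphism away from one point of $\CP^n$. Call $[W]-[\CP^n]$ a local class. The same modification can be made at any point of $X$, and it changes $[X]$ by the same class. Indeed, it factors into blow-ups and blow-downs with smooth centres lying over the point \cite{AKMW}. The effect of each step depends only on the centre and its normal bundle; for double complexes this is \cite{St21b}. We may modify many distinct points. It therefore suffices to show that $(a,\beta)$ lies in the group $\mathcal L$ generated by local classes.

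Let $T$ be a projective toric manifold of dimension $n-r$, and let $N$ be a sum of $r\geq1$ anti-ample line bundles on it. We claim that some toric $W$ contains $T$ over the special point, with normal bundle $N$. The fan of the total space of $N$ lies in a strongly convex cone. Choosing a lattice basis in the interior of the dual cone, we may assume that, apart from the origin, it lies in the open positive orthant. Add all cones of the fan of $\CP^n$ other than the orthant. By toric completion and resolution, the resulting smooth fan is part of a complete smooth fan. This gives $W$.

Take first $r=1$ and $T=T'\times\CP^{i+1}$, where $T'$ is a product of copies of $\CP^1$ and $\CP^2$. Blow up $T'\times V_i$, where $V_i$ is a smooth hypersurface of degree $i+2$, or a point if $i=0$. This adds the Hodge diamond of $T'\times V_i$, shifted by $(1,1)$. The ring of formal K\"ahler Hodge diamonds is $\Z[\CP^1,\CP^2,E]$ by \cite{KS}, and the coefficient of $E^i$ in $V_i$ is $h^{i,0}(V_i)=1$. So these shifted diamonds generate all combinations of inner dots, and we may assume $a=0$.

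Now all $td_p(\beta)$ vanish. The ring $\Omega_*^U$ is generated by projective toric manifolds \cite{SU}. These are rational and have Todd genus one. By weak factorisation, $\beta$ is therefore a combination of the changes $\mathrm{bl}(Z,N)$ in bordism class caused by blowing up a centre $Z$ with normal bundle $N$. Such a change depends additively on the class of $(Z,N)$ in $\Omega_*^U(BU(r))$. This group is generated by projective toric manifolds $T$ with sums of line bundles $N$.

For $L$ ample and $t\gg0$, the claim shows that $\mathrm{bl}(T,N\otimes L^{-t})$ is the bordism part of a difference of toric local classes. It is a polynomial in $t$, so its value at $0$ is an integral combination of its values at large $t$. Hence $(a',\beta)\in\mathcal L$ for some combination $a'$ of dots of type $(p,p)$. Since $\chi_p(a')=td_p(\beta)=0$ for all $p$, we have $a'=0$.
\end{proof}

\section{Twisted elliptic bundles}\label{bundles}

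A \textbf{triple} $(Y,\iota,\omega)$ consists of a connected projective $(n-1)$-fold, an involution of it, and a nonzero class $\omega\in H^2(Y,\Q(i))^-$ with $\omega^{0,2}=0$. Let $\theta,\bar\theta$ be anti-invariant symbols of bidegrees $(1,0)$ and $(0,1)$. Consider the double complex
\[
K=\bigl(H(Y)\otimes\Lambda(\theta,\bar\theta)\bigr)^+,\qquad d\theta=\omega,\quad d\bar\theta=\bar\omega.
\]
It is the direct sum of the double complexes
\begin{equation}\label{Kj}
K_j:\quad\theta\bar\theta H^{j-4}(Y)^+\longrightarrow\langle\theta,\bar\theta\rangle H^{j-2}(Y)^-\longrightarrow H^j(Y)^+.
\end{equation}
Zigzags of level $w$ occur only in the last two terms of $K_{w+2}$ and the first two terms of $K_{w+3}$. In particular, (E1) holds. Squares start in the first term, so they avoid the bidegrees $(p,0)$. Hence
\begin{equation}\label{op}
o_p(K)=\dim H^{p,0}(Y)^++\dim H^{p-1,0}(Y)^-.
\end{equation}
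Models of this kind are classical for the Dolbeault cohomology of torus bundles, see \cite{Ho}. We need the statement for the whole double complex.

\begin{prop}\label{model}
For every triple there is a connected compact complex $n$-fold whose zigzags agree with those of $K$ up to inner dots.
\end{prop}
\begin{proof}
After scaling, $\omega$ lifts to $H^2(Y,\Z[i])$. Its image in $H^2(Y,\mathcal O)$ vanishes, so it is the class of a holomorphic principal $E$-bundle $X_1$. The bundle $X$ with fibres $X_y=\operatorname{Hom}_E((X_1)_{\iota y},(X_1)_y)$ has class $2\omega$, which we rename $\omega$. Inversion lifts $\iota$ to an involution of $X$ that inverts the $E$-action. Its fixed locus is $Y^\iota\times E[2]$.

Fix an invariant K\"ahler metric on $Y$. Choose a connection form $\theta$ of type $(1,0)$ on $X$. After adding a $(1,0)$-form from $Y$ and averaging, $\theta$ is anti-invariant and $d\theta=\sigma+\eta$ is harmonic, with components of types $(2,0)$ and $(1,1)$. The torus $E$ acts trivially on the Dolbeault cohomology of $X$. Thus the inclusion of the $E$-invariant forms $A_Y\otimes\Lambda(\theta,\bar\theta)$ in $A_X$ is an isomorphism in $\del$- and $\delbar$-cohomology. Such maps preserve all zigzag multiplicities \cite{St21a}.

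Write $A_Y=\mathcal H\oplus\cG\oplus\del\cG\oplus\delbar\cG\oplus\del\delbar\cG$, with $\mathcal H$ the harmonic forms and $\cG=\im\del^*\delbar^*$. Let $\mathcal Q$ be the double subcomplex generated by $\cG\otimes\Lambda(\theta,\bar\theta)$. Filtering by the degree in $\theta,\bar\theta$ shows that $\mathcal Q$ is a sum of squares, with linear complement $\mathcal H\otimes\Lambda(\theta,\bar\theta)$. It contains $\del A_Y+\delbar A_Y$. For $g\in\cG$ it therefore contains
\[
\theta\,\del\delbar g=\del\delbar(\theta g)-\del(\eta g)+\delbar(\sigma g),
\]
and likewise $\bar\theta\,\del\delbar g$. A product of harmonic forms lies in $\mathcal H\oplus\del\delbar\cG$. So the quotient by $\mathcal Q$ is $H(Y)\otimes\Lambda(\theta,\bar\theta)$ with the stated differential. All maps are equivariant, so $A_X^+$ and $K$ have the same zigzags.

Finally, blow up $X^\iota$ and divide by $\iota$. The quotient is smooth, and its zigzags are those of the invariant forms on the blow-up \cite[\S2]{KaSt}. As $X^\iota$ is projective, the equivariant blow-up formula (\cite{St21b}, \cite[\S3]{KaSt}) shows that only inner dots are added.
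\end{proof}

\begin{lem}\label{square}
The complex $K_4$ has no zigzag of level one.
\end{lem}
\begin{proof}
Its first term is spanned by $\theta\bar\theta$, and $\del\delbar(\theta\bar\theta)=\eta\bar\eta-\sigma\bar\sigma$. The anti-invariant class $\eta$ is primitive for an invariant K\"ahler class $h$. By the Hodge--Riemann relations, $\int_Y(\eta\bar\eta-\sigma\bar\sigma)h^{n-3}<0$. So $\theta\bar\theta$ generates a square.
\end{proof}

\begin{lem}\label{cover}
Let $(Y,\iota,\omega)$ be a triple with $Y^\iota$ infinite. There is a triple with the same $v_1,\dots,v_{n-2}$ and with prescribed residues of $o_{n-1}$ and $o_n$.
\end{lem}
\begin{proof}
Let $\hat Y$ be the blow-up of $m$ free orbits and of $m$ points in one component of $Y^\iota$, with exceptional divisors $D_j$. Let $L_0$ be an ample linearised line bundle on $Y$. Put $L=L_0^t(-\sum c_jD_j)$, where $c_j\in\{1,n-1\}$ is constant on orbits. Fix $t\gg0$, so that all these bundles are very ample. Invariant sections generate $L^2$. A general one defines a smooth connected double cover $Y'\to\hat Y$, to which $\iota$ lifts.

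The branch divisor is ample, so the cohomology that is anti-invariant under the deck transformation lies in degree $n-1$. Hence $H(Y')$ is the sum of $H(Y)$ and a space killed by $\omega$ and $\bar\omega$. Only dots are added to $K$, and $o_p$ is unchanged for $p\leq n-2$.

The new holomorphic top forms are the sections of $\Omega_Y^{n-1}\otimes L_0^t$ that vanish at the points with $c_j=n-1$. For $t\gg0$ these conditions are independent. A free orbit lowers the dimensions of both eigenspaces by one. Each of the chosen fixed points lowers just one of them, always the same. So the two dimensions take all pairs of residues, and we conclude by \eqref{op}.
\end{proof}

It remains to construct triples with prescribed $v_1,\dots,v_{n-2}$.

\section{Algebraic models for zigzags}\label{blocks}

The Hodge decomposition of $V$ is defined over $\Q(i)$. For Hodge structures built from $V$, a morphism is therefore the same as a map over $\Q(i)$ that preserves types and commutes with conjugation. All vectors chosen in this section are defined over $\Q(i)$.

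\begin{definition}
A \textbf{block} consists of direct sums $N_\Gamma,N_A,M$ of copies of $V$ and a map $T:N=N_\Gamma\oplus N_A\to M$ defined over $\Q(i)$, with $TN^{1,0}\subseteq M^{1,0}$. Its double complex is
\begin{align*}
\cB:\quad\theta N\oplus\bar\theta N&\longrightarrow M(-1)\oplus\sigma N_A\oplus\bar\sigma N_A,\\
\theta a+\bar\theta b&\longmapsto Ta+\bar Tb+\sigma a_A+\bar\sigma b_A,
\end{align*}
where $\sigma$ is now a symbol of bidegree $(2,0)$. We put $\ell(\theta a+\bar\theta b)=a_\Gamma+b_\Gamma\in N_\Gamma(-1)$.
\end{definition}

For a summand $V\subseteq N$ with $V^{1,0}=\langle\alpha\rangle$, put $u=\theta\alpha$ and $y=\bar\theta\alpha$. The sources $\bar u,y,\bar y,u$ have positions $1,3,3,5$. The differentials into $M^{1,0}(-1)$, which has position $4$, form a linear map $\delta$ on the span of all the $u,y,\bar y$. Those into $M^{0,1}(-1)$ are their conjugates. Every $\delta$ occurs: set $T\alpha=\delta(u)$ and $T\bar\alpha=\delta(\bar y)+\overline{\delta(y)}$. Up to dots, $\cB$ depends only on $\ker\delta$, and $M$ may be enlarged freely.

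The following table lists some blocks and their classes in $\cZ_1$. Primes refer to the summand of $N_A$. Thus $u'$ has a sink in position $6$, while $u$ has none.
\begin{center}
\begin{tabular}{ccll}
\toprule
$N_\Gamma$&$N_A$&basis of $\ker\delta$&class\\
\midrule
$V$&$0$&$\emptyset$&$[1,2]+2[2,4]$\\
$V$&$0$&$\bar y$&$[2,3]+[1,2]$\\
$V$&$0$&$u-y,\ \bar y$&$[1,3]$\\
$V$&$0$&$u-y$&$[1,4]$\\
$V$&$0$&$u-y-\bar y$&$[1,5]+[2,4]$\\
$0$&$V$&$u'$&$[0,1]+2[2,4]$\\
$0$&$V$&$\emptyset$&$[0,2]+2[2,4]$\\
$V$&$V$&$u+u'-y,\ \bar y$&$[0,3]+[1,2]+2[2,4]$\\
$0$&$V$&$u'-y'$&$[0,4]$\\
$V$&$V$&$u-y,\ u'-\bar y$&$[0,5]+2[2,4]$\\
$V$&$V$&$u+u'-y-\bar y$&$[0,6]+[1,2]+3[2,4]$\\
\midrule
$V$&$0$&$u,\ y+\bar y$&$[2,4]$\\
\bottomrule
\end{tabular}
\end{center}
To verify a row, use $u+u',u$ and $y\pm\bar y$ as basis vectors where these sums appear. Each element of the kernel then either removes the sink of a source in position $4$ or makes two sources share it. The conjugate happens in position $2$, and all remaining sinks are independent.

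\begin{lem}\label{one}
If $n=3$, the classes of blocks with $N_A=0$ generate $\cZ_1$. If $n\geq4$, the first eleven blocks generate the subgroup defined by (E2). For these eleven, adding the sinks $N_\Gamma(-1)$ and adding $\ell$ to the differential only creates dots.
\end{lem}
\begin{proof}
The first two statements are read off from the table. The component of $\ell$ in position $4$ sends $u,y$ to $\alpha$, and $\bar y,u',y',\bar y'$ to zero. In the first eleven rows it vanishes on $\ker\delta$. So it factors through $\delta$ and disappears after a change of basis of the sinks. Position $2$ is conjugate.
\end{proof}

\begin{definition}
Let $2\leq w\leq n-2$ and $k=w-1$. A \textbf{linked block} of level $w$ is a block together with a morphism of Hodge structures $\rho:N_\Gamma\otimes V^{\otimes k}\to Q$, where $Q$ is a sum of copies of $V^{\otimes(k-1)}(-1)$. For $w=n-2$ we require $N_A=0$. Its double complex $\cB_\rho$ is obtained from $\cB\otimes V^{\otimes k}$ by adding the sinks $Q(-1)$ and adding $\rho\circ(\ell\otimes1)$ to the differential.
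\end{definition}

\begin{prop}\label{span}
The classes of linked blocks of level $w$ generate $\cZ_w$.
\end{prop}
\begin{proof}
The new sinks can have the positions $4,6,\dots,2w$. Let $\tau$ be the operation of deleting all sinks in these positions. Let $I$ be a basis element of $\cZ_w$, viewed as a double complex whose basis is permuted by conjugation. We first show that $I-\tau I$, taken modulo dots, is a difference of two linked blocks. We use four blocks:
\begin{itemize}
\item $P_3$ has $N=N_\Gamma=V$ and $\ker\delta=\langle y+\bar y\rangle$.
\item $P_2$ has $N=N_\Gamma=V$ and $\ker\delta=\langle y\rangle$.
\item $P_1$ and $P_0$ have $N=V\oplus V'$ and $\ker\delta=\langle y,u'-\bar y\rangle$. Here $V\subseteq N_\Gamma$, and the second copy $V'$ lies in $N_\Gamma$ for $P_1$ and in $N_A$ for $P_0$.
\end{itemize}
In $P_3$ the source $y+\bar y$ is a dot. In $P_i$ with $i\leq2$, the source $y$ is the right end of a summand $[i,3]$.

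The summands of $\tau I$ are dots in positions $3+2p$ with $0\leq p\leq k$, intervals $[i,3]$ with $i\leq2$, and conjugates of the latter. Choose one summand from each conjugation orbit.
\begin{itemize}
\item For a dot in position $3+2p$, take a copy of $P_3$ and put $x=(y+\bar y)\otimes h$, with $h\neq0$ of type $(p,k-p)$. Choose $h$ real if the dot is self-conjugate, and independent of $\bar h$ otherwise.
\item For $[i,3]$, take a copy of $P_i$ and put $x=y\otimes h$, with $h\neq0$ of type $(0,k)$.
\end{itemize}
Let $\cB$ be the sum of these blocks. The summands of $\cB\otimes V^{\otimes k}$ containing the $x$ and $\bar x$ form a copy of $\tau I$.

Embed the deleted sinks of $I$ in some $Q(-1)$, compatibly with types and conjugation. For each block, let $\rho(\alpha\otimes h)$ be the deleted right neighbour of $x$ and $\rho(\bar\alpha\otimes h)$ its deleted left neighbour, or zero where there is none. Define $\rho$ on the conjugate vectors by conjugation. Extend by zero, using a conjugation invariant graded complement of $\langle h,\bar h\rangle$.

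The new differentials reassemble $I$. The only other sources affected are $u\otimes h$, $\bar u\otimes h$, in $P_3$ also $(y-\bar y)\otimes h$, and their conjugates. Each of these already has a sink of its own in every position where it acquires a new term. Changing these sinks removes the new terms. So $[\cB_\rho]-[\cB_0]=I-\tau I$. Note that $P_0$ is not used if $w=n-2$.

It remains to obtain the intervals in $[0,3]$, and we may apply $\tau$ freely. For a block $\cB$, the class $\tau(\cB\otimes V^{\otimes k})$ is given by the truncation of $\cB$ to $[0,3]$, plus $k\dim N_A^{1,0}$ copies of $[2,3]$. The last row of the table thus gives $[2,3]$. The rows containing $[1,2]$, $[1,3]$, $[0,1]$, $[0,2]$ and $[0,3]$ then give these five intervals. The last three are not needed if $w=n-2$.
\end{proof}

\section{Construction of the base}\label{base}

\begin{prop}\label{main}
Let $a\in\cU_n^{form}$ satisfy (E1) and (E2). There is a triple with $Y^\iota$ infinite and $v_w(K)\equiv v_w(a)$ for $1\leq w\leq n-2$.
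\end{prop}

The proof takes up this section. By Lemma~\ref{one}, choose a nonempty sum $\cB_*$ of blocks from the table whose class is congruent to the level one part of $a$. Use only the first eleven rows if $n\geq4$, and only rows with $N_A=0$ if $n=3$. Put $e_*=o_1(a)$.

Next choose a finite family of linked blocks $(\cB_\nu,\rho_\nu)$ of levels $w_\nu=k_\nu+1$, together with integers $e_\nu$. Write $z_\nu\in\Z\oplus\cZ_{w_\nu}$ for the pair formed by $e_\nu$ and the class of the linked block. By Proposition~\ref{span}, and repeating each member $m$ times, we can arrange that
\begin{equation}\label{subsums}
\text{for $2\leq w\leq n-2$, the subsums of $\textstyle\sum_{w_\nu=w}z_\nu$ cover $(\Z\oplus\cZ_w)/m$.}
\end{equation}

Let $G$ be the elementary abelian $2$-group whose character group has the basis consisting of $\eps$, $\chi_0$ and three characters $\chi_\nu,\chi'_\nu,\psi_\nu$ for each $\nu$. Let $\iota\in G$ be the element on which only $\eps$, among these, is nontrivial. Put $\chi_*=1$. Let $E_\chi$ denote $E$ with $G$ acting by $\pm1$ through $\chi$.

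\subsection{A surface carrying the blocks}

In this subsection the index $\nu$ may also be $*$. Take the product of $E_\eps$, $E_{\chi_0}$ and one copy of $E_{\eps\chi_\nu}$ for each summand $V$ of each $N_{\Gamma,\nu}$. Blow up the fixed locus of $\iota$ and let $\Gamma$ be a general section of dimension one. Then $\iota$ has a fixed point on $\Gamma$, and $N_{\Gamma,\nu}\subseteq H^1(\Gamma)^{\eps\chi_\nu}$. Let $N'_\nu$ be the orthogonal complement of $N_{\Gamma,\nu}$ in this space. Let $\phi\in H^{1,0}(\Gamma)^{\chi_0}$ be the pullback of $dz$.

We may assume that $\dim (N'_*)^{1,0}\equiv0$. To see this, let $q\in\Gamma/G$ be general. Replace $\Gamma$ by its fibre product with the double cover of $\Gamma/G$ defined by a general section of $\mathcal O(2tq)$. For large $t$, raising $t$ by one adds to $H^{1,0}$ the regular representation of the quotient of $G$ that acts faithfully. This contains $\eps$ once. The fixed points of $\iota$ persist.

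Let $A$ be the product of $E_{\eps\chi_0}$, one copy of $E_{\eps\chi_\nu}$ for each summand of $N_{A,\nu}$, and one copy of $E_{\chi_\nu}$ for each summand of $M_\nu$. For general $p\in A$, blow up $\Gamma\times A$ along the disjoint submanifolds $(\Gamma\times A)^\iota$ and $\Gamma\times Gp$. Let $S$ be a general section of dimension two, starting from the sum $h$ of the point classes of the factors. Then $S^\iota$ contains a curve, and
\[
H^1(S)=H^1(\Gamma)\oplus H^1(A),\qquad H^1(S)^{\eps\chi_\nu}=N_\nu\oplus N'_\nu.
\]
By enlarging $M_\nu$ we arrange $\dim H^{1,0}(S)^{\chi_\nu}\equiv e_\nu$. The surface $S$ meets the exceptional divisor over $\Gamma\times\{p\}$ in a smooth connected curve $C$. This curve dominates $\Gamma$ and maps to a point of $A$.

Let $\langle\ ,\ \rangle$ be the orthogonal sum of the intersection forms of the factors of $\Gamma\times A$. It identifies $T_\nu$ with an element of $N_\nu\otimes M_\nu\subseteq H^2(S)^\eps$ without $(0,2)$-part. Let $\omega_S$ be the sum of these elements. On $S\times E_{\eps\chi_0}$ put
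\[
\omega_0=\omega_S+\phi\wedge dz.
\]
This class has character $\eps$, is defined over $\Q(i)$, and vanishes on $C\times\{pt\}$.

\begin{lem}\label{surface}
The classes $\omega_0,\bar\omega_0$ kill $N'_\nu$. The complex $\theta N_\nu\oplus\bar\theta N_\nu\to H^3(S\times E)$ which they define is isomorphic to $\cB_\nu$ up to dots. If $N_{A,\nu}=0$, its differential takes values in $H^3(S)$ and is given by $\omega_S,\bar\omega_S$.
\end{lem}
\begin{proof}
Let $x\in N_\nu$, $x'\in M_\nu$ and $b,b'\in H^1(S)$. The class $xx'$ vanishes on both centres. So $\int_Sxx'bb'$ is a fixed positive multiple of $\int_{\Gamma\times A}xx'bb'h^{\dim A-1}$. As $x$ and $x'$ come from different factors, this is a fixed nonzero multiple of
\[
\langle x,b\rangle\langle x',b'\rangle-\langle x,b'\rangle\langle x',b\rangle.
\]
Identify $H^3(S)$ with $H^1(S)(-1)$ by Poincar\'e duality and $\langle\ ,\ \rangle$. On $\iota$-anti-invariant classes, $\omega_S$ then acts, up to a rational constant, as $T_\nu$ on $N_\nu$. It acts as zero on the classes orthogonal to all $N_\nu$.

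The classes $\phi,\bar\phi$ kill $H^1(\Gamma)^{\eps\chi_\nu}$, because the characters differ. They are injective on $H^1(A)$, because $H^2(\Gamma\times A)$ injects into $H^2(S)$. So $\phi\wedge dz$ plays the role of $\sigma$.
\end{proof}

For $n=3$, take the triple $(S,\iota,\omega_S)$. By the proof above and Lemma~\ref{square}, its level one part is the class of $\cB_*$. Enlarging $M_*$ adjusts $o_1$. This proves Proposition~\ref{main} for $n=3$. From now on $n\geq4$.

\subsection{Centres carrying the links}

Fix $\nu\neq*$ and put $k=k_\nu$. To each summand $V^{\otimes(k-1)}(-1)$ of $Q_\nu$ we attach a copy $Z$ of $C\times E^{k-1}$, called a \textbf{centre} of $\nu$. We identify the summand with $H^2(C)\otimes V^{\otimes(k-1)}\subseteq H^{k+1}(Z)$.

Let $f:C\to\Gamma\to E$ run through the maps defining the summands of $N_{\Gamma,\nu}$. Let $\gamma$ run through the group $\mu_4^k\rtimes S_k$ of automorphisms of $E^k$. Each map $g=\gamma\circ(f\times\mathrm{id}):Z\to E^k$ gives a morphism
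\begin{equation}\label{links}
N_{\Gamma,\nu}\otimes V^{\otimes k}\longrightarrow H^2(C)\otimes V^{\otimes(k-1)},\qquad x\otimes x'\longmapsto x|_C\wedge g^*x'.
\end{equation}
The same formula gives zero for $x\in N'_\nu\oplus N_{A,\nu}$.

The maps \eqref{links} span all morphisms between these Hodge structures. Indeed, the intersection form is nondegenerate on $N_{\Gamma,\nu}$, so such a morphism amounts to one Hodge endomorphism of $V^{\otimes k}$ for each $f$. The Hodge components of $V^{\otimes k}$ are pairwise non-isomorphic irreducible representations of $\mu_4^k\rtimes S_k$. Hence the $\gamma^*$ span all Hodge endomorphisms.

Since $-1$ is among the $\gamma^*$, a positive multiple of each component of $\rho_\nu$ is a sum of maps \eqref{links}. We rescale $\rho_\nu$ accordingly. Lemma~\ref{serre} now gives a manifold $R_\nu$ with $H^k(R_\nu)^-=V^{\otimes k}$, and maps to $R_\nu$ from the centres of $\nu$, such that
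\begin{equation}\label{rho}
H^1(S)^{\eps\chi_\nu}\otimes H^k(R_\nu)^-\longrightarrow\bigoplus_ZH^{k+1}(Z)\quad\text{is $\rho_\nu$, extended by zero.}
\end{equation}
All other centres are mapped to a point of $R_\nu$. Let $G$ act on $R_\nu$ through $\chi'_\nu$.

Put $\xi_\nu=\chi_\nu\chi'_\nu$, and let $\Xi$ be the group generated by all $\xi_\nu$ and $\psi_\nu$. We need further factors to control the degree just above the middle. For each centre $Z$, apply Lemma~\ref{serre} with $B=\operatorname{Alb}(Z)$, $k=n-2$ and the diagonal Albanese map. Since $H(Z)$ is generated in degree one, we obtain $Z\to O_Z$ with $H^{n-2}(O_Z)^-\to H^{n-2}(Z)$ surjective. For each $1\neq\chi\in\Xi$, let $O_{Z,\chi}$ be a copy of $O_Z$ on which $G$ acts through $\chi$. The other centres are mapped to a point of it. We call the elements of $H^{n-2}(O_{Z,\chi})^-$ \textbf{test classes}.

For a vector space $U$ of large dimension, put
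\[
P=S\times E_{\eps\chi_0}\times\prod_\nu R_\nu\times\prod_{Z,\chi}O_{Z,\chi}\times\mathbb P\bigl(\C[G/\iota]\otimes U\bigr).
\]
Map each centre to $S$ through $C$, to a point of $E_{\eps\chi_0}$ that is not $2$-torsion, and to the next factors as above. In the last factor, embed the centres disjointly in $\mathbb P(1\otimes U)$. Then all translates $gZ$ are disjoint submanifolds of $P$, of codimension $>n$, on which $\omega_0$ vanishes.

Let $\hat P$ be the blow-up along all of them, with exceptional divisors $D_{gZ}$. Put
\[
\omega=\omega_0+\sum_Z\sum_{g\in G}\eps(g)D_{gZ}\in H^2(\hat P)^\eps.
\]
Let $\tilde Y\subseteq\hat P$ be a general section of dimension $n-1$, starting from an invariant product polarisation $h$ of $P$. The fixed locus of $\iota$ has a component of codimension two, so $\tilde Y^\iota$ is infinite. The other nontrivial elements of $G$ have fixed loci of large codimension, and so have no fixed points on $\tilde Y$.

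\subsection{The isotypic components}

Write $H(\hat P)=H(P)\oplus J$, where $J$ is the contribution of the centres. The group $G$ permutes their translates freely. So in degrees $\leq n+1$, every isotypic component of $J$ is identified with
\[
\bigoplus_Z\bigoplus_{i\geq1}H(Z)D_Z^i
\]
by taking the components along the untranslated centres. Under these identifications,
\begin{equation}\label{mult}
\omega\cdot zD_Z^i=zD_Z^{i+1},\qquad \omega\cdot x=\omega_0x+\sum_Zx|_ZD_Z
\end{equation}
for isotypic $x\in H(P)$. The same formulas hold for $\bar\omega$, with $\bar\omega_0$ in place of $\omega_0$.

\begin{lem}\label{inject}
For $1\neq\chi\in\Xi$, restriction to $\tilde Y$ is injective on $(J^n)^\chi$. If $\chi=\xi_\nu$ and $w_\nu=n-2$, it is injective on $(J^n)^\chi\oplus\bigl(H^3(S)^{\chi_\nu}\otimes H^{n-3}(R_\nu)^-\bigr)$.
\end{lem}
\begin{proof}
Suppose that $j+x$ restricts to zero, with $x=0$ in the first case. The class $x$ vanishes on all centres. Hence $xJ=0$, and for $t\in H^{n-2}(P)$ the number $\int_{\tilde Y}xt$ is a fixed positive multiple of $\int_Pxt\,h^{\dim P-n+1}$. For a test class $t$ this integral is zero, as one sees by applying the involution of its factor alone.

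So $j$ pairs to zero on $\tilde Y$ with $(J^{n-2})^\chi$ and with the test classes of character $\chi$. Together these restrict onto $\bigoplus_ZH^{n-2}(D_Z)$. The class $j$ is the pushforward of classes $j_Z\in H^{n-2}(D_Z)$ and their translates. Its pairing with a class $t$ of character $\chi$ is $|G|\sum_Z\int_{D_Z}j_Zt\,[\tilde Y]$. Since $[\tilde Y]$ is a power of an ample class, hard Lefschetz on $D_Z$ gives $j=0$.

Finally, pair $x$ with $H^1(S)\otimes H^{n-3}(R_\nu)^-$. Poincar\'e duality on $S$ and hard Lefschetz on $R_\nu$ give $x=0$.
\end{proof}

For $\chi\in\Xi$, let $K^\chi$ be the sum of the complexes \eqref{Kj}, formed with $H(\tilde Y)^\chi$ and $H(\tilde Y)^{\eps\chi}$ in place of $H(Y)^+$ and $H(Y)^-$. If $\chi\neq1$ is a product of distinct $\xi_\nu$, put $w(\chi)=1+\sum k_\nu$, summing over its factors. If $\chi$ involves some $\psi_\nu$, put $w(\chi)=\infty$.

\begin{lem}\label{components}
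For $1\leq w\leq n-2$ there is $c_w\in\Z\oplus\cZ_w$, with $c_1=0$, such that:
\begin{enumerate}
\item $v_w(K^\chi)=c_w$ if $\chi\neq1$ and $w(\chi)>w$;
\item $v_w(K^{\xi_\nu})\equiv c_w+z_\nu$ if $w_\nu=w$.
\end{enumerate}
Moreover, $v_1(K^1)\equiv v_1(a)$.
\end{lem}
\begin{proof}
Let $\chi\neq1$. Consider a K\"unneth component of $H(P)$ of degree $\leq n-2$ and character $\chi$ or $\eps\chi$. If it is anti-invariant on one of the factors $O$, it consists of test classes, and so has degree $n-2$ and character $\chi$. Otherwise no $\psi_\nu$ can occur in $\chi$. In that case the component has degree $\geq k_\nu$ on $R_\nu$ for each factor $\xi_\nu$ of $\chi$, and positive degree on $S$. So its degree is at least $w(\chi)$. For $\chi=\xi_\nu$, the components of this second kind in degree $w_\nu$ are
\begin{equation}\label{lowest}
H^1(S)^{\chi_\nu}\otimes H^{k_\nu}(R_\nu)^-\qquad\text{and}\qquad H^1(S)^{\eps\chi_\nu}\otimes H^{k_\nu}(R_\nu)^-.
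\end{equation}
The test classes form the same Hodge structure for every $\chi$, and $J$ has no classes of type $(p,0)$. By \eqref{op} and Lefschetz, this proves (1) and (2) for the entry $o_w$.

By \eqref{Kj}, the zigzags of level $w$ are determined by the double subcomplex generated by
\[
\theta\bar\theta H^{w-2}(\tilde Y)^\chi,\qquad\theta\bar\theta H^{w-1}(\tilde Y)^\chi,\qquad\langle\theta,\bar\theta\rangle H^w(\tilde Y)^{\eps\chi}.
\]
In case (1), these three cohomology groups come from $J$. The subcomplex is then described by the first formula in \eqref{mult}, together with the kernel of $J\to H(\tilde Y)$. We need this kernel in degrees $\leq n+1$ for the character $\chi$, and in degrees $\leq n-1$ for $\eps\chi$. It vanishes in degrees $\leq n-1$ by Lefschetz, and in degree $n$ by Lemma~\ref{inject}.

Degree $n+1$ matters only if $w=n-2$. There the kernel is the annihilator of $H^{n-3}(\tilde Y)^\chi=(J^{n-3})^\chi$. The pairing in question is a sum of integrals over the $D_Z$ and does not depend on $\chi$. So the subcomplex does not depend on $\chi$, which proves (1). For $w=1$ it is zero, and there are no test classes of degree one, so $c_1=0$.

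In case (2), the classes from $J$ generate the same subcomplex, for the same reasons. The only further generators come from the second space in \eqref{lowest}. By \eqref{mult}, they map into $H(P)\oplus\bigoplus_ZH(Z)D_Z$, whereas $\omega J$ involves only $D_Z^i$ with $i\geq2$. So in $H(\hat P)$ they generate a complementary summand. By Lemma~\ref{surface} and \eqref{rho}, this summand is the complex of the linked block $(\cB_\nu,\rho_\nu)$, up to dots. Restriction to $\tilde Y$ is injective on the sinks of degree $w+2$ of both summands together. For $w<n-2$ this is Lefschetz. For $w=n-2$ it is Lemma~\ref{inject}, since then $N_{A,\nu}=0$. This proves (2).

For the last statement, $o_1(K^1)=\dim H^{1,0}(S)^G\equiv e_*$. By the argument of Lemma~\ref{square}, the level one part is generated by $H^1(\tilde Y)^\eps=N_*\oplus N'_*$. Its sinks may be computed in $H^3(\hat P)$, because $n\geq4$. Restriction to each centre factors through $H^1(C)$. It is injective on $H^1(\Gamma)$ and zero on $H^1(A)$. So $N_*$ gives the block $\cB_*$ with $\ell$ added, which has the same class by Lemma~\ref{one}. The space $N'_*$ gives $\dim(N'_*)^{1,0}\equiv0$ copies of $[1,3]$.
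\end{proof}

\subsection{Choosing the quotient}

For a set $\Sigma$ of indices $\nu\neq*$, let $\Lambda\subseteq\Xi$ be generated by the $\xi_\nu$ with $\nu\in\Sigma$ and the $\psi_\nu$ with $\nu\notin\Sigma$. The role of the $\psi_\nu$ is to make $|\Lambda|$ independent of $\Sigma$. The common kernel of $\eps$ and $\Lambda$ does not contain $\iota$, so it acts freely on $\tilde Y$. Let $Y$ be the quotient. Both $\iota$ and $\omega$ descend and give a triple with $Y^\iota$ infinite and
\[
K=\bigoplus_{\chi\in\Lambda}K^\chi.
\]
By Lemma~\ref{components}, $v_1(K)\equiv v_1(a)$ for every $\Sigma$.

For $w\geq2$, let $\Lambda_{<w}$ be generated by the $\xi_\nu$ with $\nu\in\Sigma$ and $w_\nu<w$. A character $\chi\in\Lambda\setminus\Lambda_{<w}$ has $w(\chi)>w$, unless it is a single $\xi_\nu$ with $w_\nu=w$. Hence
\[
v_w(K)\equiv|\Lambda|\,c_w+\sum_{\chi\in\Lambda_{<w}}\bigl(v_w(K^\chi)-c_w\bigr)+\sum_{\nu\in\Sigma,\ w_\nu=w}z_\nu.
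\]
The first two terms depend only on the members of $\Sigma$ of level $<w$. By \eqref{subsums}, we can choose the members of levels $2,3,\dots,n-2$ in turn so that $v_w(K)\equiv v_w(a)$. This proves Proposition~\ref{main}.\qed

\section{Polynomial and linear relations}

Every $a\in\cU_n^{form}$ lifts to $\UC_n^{form}$. Indeed, $a$ has the same $\chi_p$ as a symmetric combination of dots of type $(p,p)$, and such a combination is a polynomial in $\CP^1$ and $\CP^2$.

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{main}, Lemma~\ref{cover} and Proposition~\ref{model} give a connected $n$-fold $X$ whose zigzags agree with $a$ modulo $m$ and inner dots. By the preceding remark, $(a,\beta)-[X]$ is congruent modulo $m\,\UC_n^{form}$ to an element whose first component consists of inner dots. Apply Proposition~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The pairs in Theorem~\ref{A} form an affine lattice of codimension at most seven in $\{b_0=1\}$. Our manifolds lie in this lattice. Indeed, they satisfy (E1) by \eqref{Kj}. For $n\geq4$, their level one part is a sum of classes from the first eleven rows of the table, so they satisfy (E2).

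A subset of a lattice which meets every residue class modulo every integer is Zariski dense, as in \cite{PS}: a nonzero integral polynomial has a value that is nonzero modulo some prime. Finally, the non-exceptional multiplicities take all formally admissible values on this lattice.
\end{proof}

For Theorem~\ref{C} we need a deformation of a threefold of Nakamura \cite{Na}.

\begin{lem}\label{nakamura}
There is a compact complex threefold on which $d_2:E_2^{0,1}\to E_2^{2,0}$ has rank one.
\end{lem}
\begin{proof}
Let $\gamma\in SL_2(\Z)$ have eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. Let $z_\pm$ be linear coordinates on $\C^2$, with real coefficients, such that $\gamma^*z_\pm=\lambda^{\mp1}z_\pm$. Let $X$ be the quotient of $\C^*\times E^2$ by $(s,z)\mapsto(\lambda s,\gamma z)$. The forms
\[
\kappa=ds/s,\qquad\bar\kappa,\qquad f_\pm=s^{\pm1}dz_\pm,\qquad g_\pm=s^{\pm1}d\bar z_\pm
\]
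are a coframe on $X$, with $df_\pm=\pm\kappa f_\pm$ and $dg_\pm=\pm\kappa g_\pm$. Declare $\kappa$, $f_++g_-$ and $f_-$ to be of type $(1,0)$. This is an integrable structure, and $X\to\C^*/\lambda^\Z$ is a holomorphic family of tori.

The exterior algebra on the coframe, with the induced Hodge filtration, computes the Fr\"olicher spectral sequence. To see this, note that each $\Omega_X^p$ is an extension of trivial bundles framed by monomials in our $(1,0)$-forms. So it suffices to treat $H^*(X,\mathcal O)$. There the claim is Leray--Hirsch, since the $(0,1)$-parts of $g_\pm$ are $\delbar$-closed and generate $H^*(\mathcal O)$ of every fibre.

As a filtered complex, the part of this algebra starting in degree one splits into the summands generated by the lines $\kappa,\bar\kappa,f_-,g_+$ and by the plane $\langle f_+,g_-\rangle$. The lines contribute at most to $d_1$. On the plane, $d(f_+\pm g_-)=\kappa(f_+\mp g_-)$ gives one $d_0$ and one $d_2$, the latter starting in $(0,1)$.
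\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathcal L\subseteq\UC_n^{form}$ be generated by classes of manifolds. A pair as in Theorem~\ref{A} lies in $\mathcal L+m\,\UC_n^{form}$ for every $m$. It therefore lies in $\mathcal L$, since the group is finitely generated. So $\mathcal L$ contains the subgroup defined by (E1) and (E2).

By \cite[Prop.~8.15 and \S9]{St22}, every basis element of $\cU_3^{form}$ is a combination of threefolds, except possibly the one counted by $d_2:E_2^{0,1}\to E_2^{2,0}$. Lemma~\ref{nakamura} supplies that one. This settles $n=3$.

For $n\geq4$, multiply the six basis elements of level zero and the element $[2,4]$ of level one in $\cU_3^{form}$ by $(\CP^1)^{n-3}$. Each product is the corresponding basis element of $\cU_n^{form}$ plus zigzags of higher level. So the seven products generate the quotient by the subgroup defined by (E1) and (E2).
\end{proof}

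By the argument in \cite[\S10]{St22}, Theorem~\ref{C} also removes the dimension bounds from the description of bimeromorphic invariants given there.

\section{Some open problems}

Condition (E2) enters because our centres dominate $\Gamma$. For $n\geq4$, this prevents any source in $K_3$ from being a dot. We know no geometric reason for the condition.

\begin{prob}
Does Theorem~\ref{A} hold without (E2)? This would solve the construction problem modulo $m$ for all connected manifolds with $h_A^{0,1}=h_{BC}^{0,1}$, which is what (E1) means for a manifold. For $n=3$, Theorem~\ref{A} is such a solution.
\end{prob}

Condition (E1) is of a different nature. The quadratic relation on connected surfaces says that $h_{\delbar}^{0,1}-h_{BC}^{0,1}\in\{0,1\}$, so it concerns a zigzag of level zero.

\begin{prob}
Determine the polynomial relations on connected $n$-folds that involve the six zigzags of level zero.
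\end{prob}

\end{document}
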